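\documentclass[12pt]{amsart}
\usepackage[margin=27truemm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{conj}{Conjecture}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\C}{\mathbb{C}}

\begin{document}

\title[Diagonal prolongations and the SOS conjecture]{Double counting for diagonal prolongations and the SOS conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a diagonal Hermitian polynomial $A(z,\bar z)$ of bidegree $(d,d)$ on $\C^n$ is not a sum of squares, while $A(z,\bar z)\|z\|^2$ is a sum of squares of rank $R$. Wang, Yue and Zhou proved that $R\ge 3n-4$, and that $R\ge\binom{n+1}{2}-6$ when $d=2$ and $n\ge 6$. We give a short, self-contained proof of both estimates, which also improves them. For $n\ge3$ and every $d$ we obtain $R\ge\binom n2+2$. For $n\ge5$ and $d=2$ we obtain the sharp bound $R\ge\binom{n+1}{2}-1$.
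\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $A(z,\bar z)=\sum c_{\alpha\beta}z^\alpha\bar z^\beta$ be a real valued polynomial on $\C^n$, $n\geq 2$, and put $\|z\|^2=|z_1|^2+\cdots+|z_n|^2$. The \emph{rank} of $A$ is that of the Hermitian matrix $(c_{\alpha\beta})$, and $A$ is \emph{diagonal} if this matrix is diagonal. The matrix is positive semidefinite exactly when $A$ is a \emph{sum of squares} (SOS), that is, $A=\sum|h_k|^2$ for holomorphic polynomials $h_k$.

Multiplication by $\|z\|^2$ can create positivity. By Quillen's Hermitian analogue of Hilbert's 17th problem \cite{Q}, a bihomogeneous polynomial that is positive away from the origin becomes an SOS after enough such multiplications. The product $A\|z\|^2$ is called the \emph{first prolongation} of $A$. Ebenfelt's SOS conjecture \cite{E}, which grew out of the Huang--Ji--Yin gap conjecture for proper maps between balls, restricts the rank of this product when it is an SOS. To state the form of the conjecture that concerns us, let $\kappa_0$ be the largest integer with $\binom{\kappa_0+1}{2}<n$, and set
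\[
\Lambda_n=(\kappa_0+1)n-\binom{\kappa_0+1}{2}-1 .
\]

\begin{conj}[Weak SOS conjecture, {\cite[Conjecture 1.5]{E}}]\label{conj}
A first prolongation $A\|z\|^2$ that is an SOS has rank at least $\Lambda_n$, unless $A$ is itself an SOS.
\end{conj}

The earlier results closest to this paper are the following.
\begin{itemize}
\item Huang's lemma \cite{H} settles $n=2$. Grundmeier and Halfpap \cite{GH} treated the complementary case in which $A$ is an SOS, and Gao and Ng \cite{GN} found gaps in the rank for general $A$.
\item For diagonal $A$, Brooks and Grundmeier \cite{BG} obtained the lower bound $5$ when $n=3$, using graded Betti numbers. They also obtained the bound $\binom{n+1}{2}-1$ when $A$ has exactly one negative coefficient.
\item Wang, Yue and Zhou \cite{WYZ1} proved Theorem \ref{thm:wyz} below, which settles the diagonal case for $n\le6$. Their computations in \cite{WYZ2} suggest that the least rank in the diagonal case is $\binom{n+1}{2}-1$ for all $n\ge5$.
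\item In a recent preprint \cite{WYZ3}, the same authors prove Conjecture \ref{conj} in general by restricting to generic flags, with separate arguments for $n=3,4,5,7$. The bound $\Lambda_n$ implies the inequality in part (A) below for $n\neq3$, but it does not imply part (B).
\end{itemize}

\begin{theorem}[{\cite[Theorem 1.1]{WYZ1}}]\label{thm:wyz}
Let $n,d\ge2$, and let $A$ be diagonal and bihomogeneous of bidegree $(d,d)$. Assume that $A$ is not an SOS and that $A\|z\|^2$ is an SOS of rank $R$.
\begin{itemize}
\item[(A)] One has $R\ge3n-4$. This bound is at least $\Lambda_n$ for $n\le6$, and is attained for $n\le4$.
\item[(B)] If $d=2$ and $n\ge6$, then $R\ge\binom{n+1}{2}-6$. This bound has order $n^2$, whereas $\Lambda_n$ has order $n^{3/2}$.
\end{itemize}
\end{theorem}

Our purpose is to give a simple proof of this theorem. We prove it in the following stronger form.

\begin{theorem}\label{thm:main}
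Keep the hypotheses of Theorem \ref{thm:wyz}.
\begin{itemize}
\item[(A)] If $n=2$, then $R\ge2$. If $n\ge3$, then
\[
R\ge\binom n2+2 .
\]
For $n=2,3,4$ these bounds are attained in every degree $d\ge2$.
\item[(B)] If $d=2$ and $n\ge5$, then
\[
R\ge\binom{n+1}{2}-1,
\]
and this bound is attained.
\end{itemize}
\end{theorem}

\begin{remark}
Theorem \ref{thm:main} implies Theorem \ref{thm:wyz}, because
\[
\binom n2+2-(3n-4)=\frac{(n-3)(n-4)}{2}\ge0 .
\]
The comparisons with $\Lambda_n$ are arithmetic. For $n=2,\dots,6$ the values of $3n-4$ are $2,5,8,11,14$ and those of $\Lambda_n$ are $2,4,8,11,14$. For large $n$ we have $\kappa_0\sim\sqrt{2n}$, so $\Lambda_n\sim\sqrt2\,n^{3/2}$.
\end{remark}

As in \cite{WYZ1}, homogeneity can be dropped. This gives an elementary proof of the diagonal case of \cite{WYZ3}.

\begin{corollary}\label{cor}
The lower bounds of Theorem \ref{thm:main}(A) hold for every diagonal $A$ such that $A\|z\|^2$ is an SOS and $A$ is not. In particular, Conjecture \ref{conj} holds for diagonal polynomials in all dimensions.
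\end{corollary}

\begin{remark}
In \cite{WYZ1}, part (B) rests on a Macaulay type estimate for second prolongations. Part (A) is then obtained by a double induction on $(n,d)$ with six cases, using rank theorems from \cite{GH,GN}. Here the two parts are independent. Each is an induction on $n$ with two cases, and neither invokes an outside theorem. The saving comes from the freedom to choose which variable to remove. For (B) we take a vertex of least degree in the graph of negative coefficients. For (A) we divide by the greatest common divisor of the negative terms and average over all variables.
\end{remark}

\begin{remark}
Several ingredients come from earlier work. The passage to real polynomials is standard, see \cite{BG}. Identities \eqref{eq:slice} and \eqref{eq:alt}, the plan of removing one variable at a time, and the extremal examples for $n=3,4$ are taken from \cite{WYZ1}. The correction term in Lemma \ref{lem:cut} is modelled on the patch vectors of that paper, which serve there to lower the degree. Lebl and Peters \cite{LP} add up counts over the faces of a Newton diagram, as we do in Section \ref{sec:A}. Lemma \ref{lem:quad} reproves the quadratic case of a bound of Halfpap and Lebl \cite{HL} on the number of positive terms, and uses the degree inequality from the usual proof of Mantel's theorem on triangle-free graphs.
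\end{remark}

\section{Preliminaries}

This section translates the problem into one about counting terms.

\subsection{A reduction of the problem}

For a real Laurent polynomial $f$, let $\#f$ be its number of nonzero terms. Inequalities between Laurent polynomials are always meant coefficientwise. Thus $0\le f\le g$ implies $\#f\le\#g$.

The substitution $x_i=|z_i|^2$ turns a diagonal $A$ into a real polynomial $q(x)$, and turns $A\|z\|^2$ into
\[
p=sq,\qquad s=x_1+\cdots+x_n .
\]
The hypotheses of Theorem \ref{thm:main} say that $p\ge0$ and that $q$ has a negative coefficient. The rank is $R=\#p$.

It is convenient to allow negative exponents. Call a homogeneous Laurent polynomial $q$ \emph{admissible} if it has a negative coefficient and $sq\ge0$. Let $R_n$ be the least value of $\#(sq)$ over admissible $q$ in $n$ variables, of any degree. A nonzero multiple of $x_1+x_2$ vanishes at $(1,-1)$, so it has at least two terms. Hence
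\begin{equation}\label{eq:two}
R_2\ge2 .
\end{equation}

Multiplying $q$ by a Laurent monomial changes neither admissibility nor $\#p$. We can therefore arrange that, for each $i$, the least exponent of $x_i$ among the \emph{negative} terms of $q$ is $0$. We then call $q$ \emph{normalized}.

\subsection{Slices of the prolongation}

Expand $q=\sum_kq_kx_n^k$ and $p=\sum_kp_kx_n^k$, where $q_k$ and $p_k$ depend on $x_1,\dots,x_{n-1}$. With $t=x_1+\cdots+x_{n-1}$, the equation $p=sq$ reads
\begin{equation}\label{eq:slice}
p_k=tq_k+q_{k-1}.
\end{equation}

\section{Two estimates of the counting function}

The two lemmas of this section are needed only for part (A). The first removes a variable.

\begin{lemma}\label{lem:cut}
Let $n\ge3$, and let $q$ be admissible and normalized. For each $i$, the exponent of $x_i$ is nonpositive in at least $\min\{R_{n-1},\binom n2\}$ terms of $p$.
\end{lemma}

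\begin{proof}
We may take $i=n$. Then $q_k\ge0$ for $k<0$, and some monomial $\mu$ has a negative coefficient in $q_0$. For $j<n$ consider the homogeneous Laurent polynomial
\[
r_j=q_0+q_{-1}/x_j
\]
in $n-1$ variables. We have $tq_{-1}/x_j\ge q_{-1}$, while \eqref{eq:slice} gives $tq_0\le p_0$ and $tq_{-1}\le p_{-1}$. Therefore
\[
0\le p_0\le tr_j\le p_0+p_{-1}/x_j .
\]
If some $r_j$ has a negative coefficient, then it is admissible, and $\#p_0+\#p_{-1}\ge\#(tr_j)\ge R_{n-1}$.

Otherwise $\mu x_j$ occurs in $q_{-1}$ for every $j<n$. Since $q_{-1}\ge0$ and $p_{-1}\ge tq_{-1}$, all the $\binom n2$ monomials $\mu x_jx_l$ with $j\le l<n$ occur in $p_{-1}$.
\end{proof}

The second lemma starts the induction. Its statement is due to Brooks and Grundmeier \cite{BG}, and we prove it directly.

\begin{lemma}\label{lem:three}
$R_3\ge5$.
\end{lemma}

\begin{proof}
Suppose that $q$ is admissible and $\#p\le4$. After multiplying by a power of $x_3$, we may assume that $q_0\ne0$ and $q_k=0$ for $k<0$. Then $p_0=tq_0$ has at least two terms. Since $p$ vanishes when $x_3=-t$,
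\begin{equation}\label{eq:alt}
q_0=\sum_{k\ge1}(-t)^{k-1}p_k .
\end{equation}
So either one or two terms of $p$ involve $x_3$. Below, $m,m',m''$ denote single terms in $x_1,x_2$ with positive coefficients.

Suppose that there is one such term, $mx_3^k$. Then $p_0=(-1)^{k-1}t^km$, so $k$ is odd and $k+1=\#p_0\le3$. Hence $k=1$ and $q=m\ge0$, a contradiction.

Suppose that there are two, $mx_3^k$ and $m'x_3^l$, with $k\le l$. Then $p_0$ consists of two positive terms and vanishes at $(1,-1)$. Thus $p_0=m''(x_1^e+x_2^e)$ with $e$ odd, and
\[
q_0=m''\,(x_1^{e-1}-x_1^{e-2}x_2+\cdots+x_2^{e-1}).
\]
In particular, $q_0$ has exactly one more positive term than it has negative terms. Also $q_0(1,-1)\ne0$, so \eqref{eq:alt} forces $k=1$ and
\[
q_0=m+(-t)^{l-1}m' .
\]
For even $l$, the right side has at most one positive term and at least one negative term. For odd $l$, it has no negative term and at least two positive terms (when $l=1$, the terms $m$ and $m'$ have different exponents). Both contradict the count just made.
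\end{proof}

\section{Proof of Theorem \ref{thm:main}(B)}

Let $q=\sum_ia_ix_i^2+\sum_{i<j}b_{ij}x_ix_j$ be an admissible quadratic form, and put $b_{ji}=b_{ij}$. For distinct $i,j,k$, the coefficients of $x_i^3$, $x_i^2x_j$ and $x_ix_jx_k$ in $p$ are
\[
a_i,\qquad a_i+b_{ij},\qquad b_{ij}+b_{ik}+b_{jk},
\]
and all of them are nonnegative. Let $G$ be the graph on $\{1,\dots,n\}$ whose edges are the pairs $ij$ with $b_{ij}<0$. Since every $a_i\ge0$, the graph has an edge. For any edge $ij$,
\begin{equation}\label{eq:edge}
a_i>0,\qquad a_j>0,\qquad b_{ik}+b_{jk}>0\quad(k\ne i,j).
\end{equation}
Number the variables so that the vertex $n$ has the least degree $\delta$ in $G$. Let $T$ be the number of terms of $p$ divisible by $x_n$, so that $\#p=\#(tq_0)+T$.

\begin{lemma}\label{lem:quad}
Let $n\ge3$. Then $q_0$ is admissible. Moreover $T\ge n$, unless $n=4$ and $\delta=2$, in which case $T\ge3$.
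\end{lemma}

\begin{proof}
Some edge avoids the vertex $n$. This is clear if $\delta=0$. If $\delta\ge1$ and every edge contained $n$, then $G$ would be a star with centre $n$, and $n$ would not have the least degree. Since $tq_0=p_0\ge0$, it follows that $q_0$ is admissible.

\textbf{Case I: $\delta=0$.} No negative term of $q$ involves $x_n$. Hence $x_n\mu$ occurs in $p$ whenever $\mu$ has a positive coefficient in $q$. Applied to one edge, \eqref{eq:edge} yields $n$ such monomials $\mu$: two squares, and one mixed monomial for each remaining vertex.

\textbf{Case II: $\delta\ge1$.} Now every $a_k$ is positive. So $p$ contains $x_n^3$, and it contains $x_n^2x_k$ and $x_nx_k^2$ for each of the $n-1-\delta$ vertices $k\ne n$ not adjacent to $n$. These are $2n-1-2\delta$ terms.

Fix a neighbour $i$ of $n$. By \eqref{eq:edge}, $b_{jk}>0$ for any two distinct neighbours $j,k$ of $i$. Thus $i$ and $n$ have no common neighbour, which gives $2\delta\le n$. If $2\delta<n$, we have already found at least $n$ terms. If $2\delta=n$, we have found $n-1$, and this suffices for $n=4$. For larger $n$ we have $\delta\ge3$, so $i$ has two neighbours $j,k$ other than $n$, and $x_jx_kx_n$ is one more term.
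\end{proof}

Starting from \eqref{eq:two}, Lemma \ref{lem:quad} gives $\#p\ge5$ for $n=3$, then $\#p\ge8$ for $n=4$, and then
\[
\#p\ge8+(5+\cdots+n)=\binom{n+1}{2}-2,\qquad n\ge5 .
\]
This already proves Theorem \ref{thm:wyz}(B).

For the sharp constant it is enough to exclude $\#p=13$ when $n=5$. In that event $\#(tq_0)=8$ and $T=5$. Lemma \ref{lem:quad}, applied to $q_0$, shows that the graph induced on $\{1,2,3,4\}$ has least degree $2$. In Case I, the form $q$ then has four positive squares, of which we counted only two. In Case II, we have $2n-1-2\delta\ge5$, and the extra term $x_jx_kx_n$ is present. Either way $T\ge6$, a contradiction.

Finally, put $w=x_3+\cdots+x_n$ and $q=x_1^2-x_1x_2+x_2^2+x_1w$. Then
\[
p=x_1^3+x_2^3+(2x_1^2+x_2^2)w+x_1w^2
\]
has $2+2(n-2)+\binom{n-1}{2}=\binom{n+1}{2}-1$ terms, so the bound is attained. \qed

\section{Proof of Theorem \ref{thm:main}(A)}\label{sec:A}

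The case $n=2$ is \eqref{eq:two}. We prove $R_n\ge\binom n2+2$ for $n\ge3$ by induction, starting from Lemma \ref{lem:three}.

Let $n\ge4$, and let $q$ be admissible and normalized. Put $M=\binom{n-1}{2}+2$, and note that $M\le\binom n2$. By Lemma \ref{lem:cut} and the inductive hypothesis, each variable has a nonpositive exponent in at least $M$ terms of $p$.

\textbf{Case I: $q$ is a polynomial.} Then each variable is absent from at least $M$ terms of $p$. Since $p$ is homogeneous of positive degree, at most $n$ of its terms are powers of a single variable. These omit $n-1$ variables each, and every other term omits at most $n-2$. Counting the pairs formed by a term and a variable absent from it, we get
\[
nM\le(n-2)\,\#p+n .
\]
Hence $\#p\ge\binom n2+\frac{n}{n-2}>\binom n2+1$, and so $\#p\ge\binom n2+2$.

\textbf{Case II: $q$ contains a monomial $x^\gamma$ with some $\gamma_k<0$.} The negative terms of $q$ have no negative exponents. In particular $\deg q\ge0$, so $\gamma_i>0$ for some $i$. For $j\ne k$, the monomial $x^\gamma x_j$ has a negative exponent in $x_k$. No negative term of $q$ contributes to its coefficient in $p$, so it occurs in $p$. This gives $n-1$ terms of $p$ in which the exponent of $x_i$ is positive. Therefore
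\[
\#p\ge M+n-1=\binom n2+2 ,
\]
and the induction is complete.

For sharpness, let $u$ be the sum of the first $\lfloor n/2\rfloor$ variables and let $v=s-u$. The polynomial $q=x_1^{d-2}(u^2-uv+v^2)$ is admissible, and $p=x_1^{d-2}(u^3+v^3)$ has $2$, $5$ and $8$ terms for $n=2$, $3$ and $4$ respectively. \qed

\section{Proof of Corollary \ref{cor}}

Multiplication by $s$ sends the homogeneous components of $q$ to those of $p$. A component of $q$ with a negative coefficient is therefore admissible, and $R=\#p\ge R_n$. The bounds now follow from Section \ref{sec:A}.

Since $\Lambda_2=2$, it remains to check that $\Lambda_n\le\binom n2+2$ for $n\ge3$. Every integer $r$ satisfies $\binom r2\ge2r-3$, because $(r-2)(r-3)\ge0$. Taking $r=\kappa_0+1$ gives $2\kappa_0\le n$. Taking $r=n-\kappa_0$ then gives $\binom{n-\kappa_0}{2}\ge n-3$. Hence
\[
\Lambda_n=\binom{n+1}{2}-\binom{n-\kappa_0}{2}-1\le\binom n2+2 ,
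\]
as required. \qed

\end{document}
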